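# The Exact Complexity of Matching Interdiction on Graphs with Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matching interdiction asks for a set of edges of limited total cost whose removal minimizes the maximum weight of a matching. For graphs of treewidth $k$, the known pseudo-polynomial algorithm has a running time whose degree is exponential in $k$. We determine the correct dependence on $k$ and on the largest weight $W$. Given a tree decomposition, the problem can be solved in time $2^{O(k)}(kW^2)^k$, and in time $(W+1)^k$ on bipartite graphs, up to factors polynomial in $W$ and the input length. Under the Strong Exponential Time Hypothesis, neither bound can be improved by a constant factor in the exponent. For arbitrary weights we compute a $(1+\varepsilon)$-approximation in time $(k/\varepsilon)^{O(k)}$ times a polynomial. This yields an efficient polynomial-time approximation scheme on planar graphs and on every proper minor-closed class.

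## 1 Introduction

We study how far the maximum weight of a matching can be lowered by deleting edges of total cost at most $B$. The problem was introduced by Zenklusen [15, 16], who proved it strongly NP-complete on simple bipartite graphs. For graphs with $n$ vertices and treewidth $k$, he gave an algorithm running in time $O(nB^2(C+1)^{2^{k+2}})$, where $C$ is the total edge weight. The large exponent comes from the min-max character of the problem: the algorithm records every function on the subsets of a bag that an interdiction set can produce.

In [16], scaling is used to turn this algorithm into an approximation scheme for each fixed $k$. Pan and Schild [13] combined it with Baker's technique [1] and obtained a pseudo-polynomial approximation scheme for planar graphs, whose degree is exponential in $1/\varepsilon$. Dinitz and Gupta [5] used linear programming duality to give a constant-factor approximation on general graphs. Guo and Shrestha [9] studied the parameterized complexity of the problem and proposed treewidth as a further parameter. Recently, Gima [8] derived fixed-parameter algorithms for interdiction problems from an extension of Courcelle's theorem. Our concern is the exact growth of the running time. We are not aware of an earlier algorithm whose exponent is polynomial in $k$, or of a tight lower bound.

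In the first part of this work we prove lower bounds under the Strong Exponential Time Hypothesis (SETH). If all weights are at most $W$, then time $(kW^2)^{(1-\varepsilon)k}$ does not suffice, whether $W$ equals one, grows like a power of $k$, or is much larger than $k$. On bipartite graphs, time $(W+1-\varepsilon)^k$ does not suffice for any fixed $W$. The reductions encode variables in groups, as in Lokshtanov, Marx and Saurabh [12]. The factor $k^k$ arises from assigning vertices to terminals, which also underlies the $2^{\Omega(k\log k)}$ bound for multiway cut in [2].

In the second part we give algorithms attaining these bounds. They run in time $2^{O(k)}(kW^2)^k$ and $(W+1)^k$ respectively, times a polynomial in $W$ and the input length. Costs and budget may be given in binary. As in [5], we replace the inner maximization by its dual. Edmonds' dual involves odd sets that extend far beyond a bag. We show that their effect on a bag is described by a laminar family and at most $2k+1$ integers, and that two such descriptions can be joined without examining all pairs.

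Rounding the dual then gives a $(1+\varepsilon)$-approximation for arbitrary weights, in time $(k/\varepsilon)^{O(k)}$ times a fixed polynomial. On planar graphs this leads to time $2^{O(\varepsilon^{-1}\log \varepsilon^{-1})}$ times a fixed polynomial. Using the overlays of Dvořák [6], we obtain an efficient approximation scheme for every proper minor-closed class.

Section 2 fixes the notation. Section 3 contains the lower bounds, Section 4 the exact algorithms, and Section 5 the approximation schemes.

## 2 Definitions and Notations

Graphs are undirected and have no loops. We write $[t]=\{1,\dots,t\}$ and $x^+=\max\{x,0\}$, and $f(S)=\sum_{s\in S}f(s)$ for a function $f$ on a ground set containing $S$. Logarithms have base two. A family of sets is *laminar* if any two members are disjoint or nested.

### 2.1 Matching interdiction

Let $G=(V,E)$ have $n$ vertices, weights $w:E\to[W]$ and costs $c:E\to\mathbb Z_{\ge0}$. We denote by $\nu(G)$ the maximum weight of a matching. For a budget $B\ge 0$ we put
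$$\nu_B(G)=\min\{\nu(G-U)\mid U\subseteq E,\ c(U)\le B\}.$$
The decision version is the following.

**MINT$(G,w,c,B,K)$**
Input: $G$, $w$, $c$ as above and integers $B,K\ge0$.
Question: Is $\nu_B(G)\le K$?

An edge of cost $B+1$ is called *non-removable*. The binary length of the input is $L$. The notation $O^*$ hides a factor $(LW)^{O(1)}$ whose degree does not depend on the treewidth.

SETH [10] states that for every $\delta>0$ there is an $r$ such that satisfiability of $r$-CNF formulas with $N$ variables cannot be decided in time $O(2^{(1-\delta)N})$.

### 2.2 Treewidth and tree decompositions

We use the standard notions of tree and path decompositions [4]. The exact algorithms receive a decomposition of width at most $k$, with $k\ge1$. If none is given, one of width at most twice the treewidth plus one can be found in single-exponential time [11].

In polynomial time, and without increasing the width, a tree decomposition can be made *nice* in the following sense [4, Chapter 7]. The tree is rooted, and each node $i$, with bag $X_i$, has one of five types.

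- A *leaf node* has $X_i=\emptyset$.
- An *introduce node* has one child $j$, and $X_i=X_j\cup\{v\}$ with $v\notin X_j$.
- An *edge node* has one child $j$, with $X_i=X_j$, and is assigned an edge with both ends in $X_i$.
- A *forget node* has one child $j$, and $X_i=X_j\setminus\{v\}$ with $v\in X_j$.
- A *join node* has two children $j_1,j_2$, with $X_i=X_{j_1}=X_{j_2}$.

The root bag is empty, and every edge is assigned to exactly one node. Let $F_i$ be the set of vertices forgotten at or below $i$, and $E_i$ the set of edges assigned at or below $i$. At a join node, each of these sets is the disjoint union of the corresponding sets of the children.

### 2.3 Covers

A *cover* of $G$ is a pair $(y,z)$. Here $y:V\to\frac12\mathbb Z_{\ge0}$, and $z$ assigns nonnegative integers to the vertex sets of odd size at least three. The support of $z$ must be laminar, and
$$y(u)+y(v)+\sum_{S\ni u,v}z(S)\ \ge\ w(e)\qquad\text{for every edge } e=\{u,v\}.$$
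The *value* of the cover is $y(V)+\sum_S z(S)\lfloor |S|/2\rfloor$. We write $d(v)=\sum_{S\ni v}z(S)$.

**Lemma 1.** *Every cover has value at least $\nu(G)$. There is an integral cover of value $\nu(G)$ with $y(v)\le W$ and $d(v)\le W$ for all $v$. If $G$ is bipartite, it can be chosen with $z=0$.*

*Proof.* Apart from the bounds on $y$ and $d$, this is the duality theorem of Edmonds [7] in the integral laminar form of Cunningham and Marsh [3], together with Egerváry's theorem. See [14, Chapters 17 and 25].

In an optimal integral cover, a value $y(v)>W$ could be decreased. If $d(v)>W$, let $S$ be the smallest set of the support containing $v$. Every edge inside $S$ is covered more than $W$ times, so $z(S)$ could be decreased. □

## 3 Complexity

All graphs constructed in this section are simple and come with a path decomposition. The costs are polynomially bounded. Replacing edges by parallel copies therefore gives the same lower bounds for multigraphs with unit costs.

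### 3.1 General graphs

In the following reduction, a vertex encodes one of about $qW^2/2$ states. A state specifies one of $q$ chains of odd sets, the depth of the vertex in that chain, and the $y$-value of the vertex.

**Lemma 2.** *Let $q,b\ge2$ and $W,t\ge1$ be integers, and let $\Psi$ be an $r$-CNF formula with $N$ variables, where*
$$N\le t\big((b-1)\log(qW^2/2)-\log b-1\big).\tag{1}$$
*In time $(t+|\Psi|)^{O(1)}(qW)^{O(br)}$ one can construct a MINT instance that is positive if and only if $\Psi$ is satisfiable. Its weights are at most $W$, and it comes with a path decomposition of width at most $bt+q+b+7$.*

*Proof.* **States.** Let $\Omega$ be the set of triples $\omega=(j,\eta,\eta')$ with $j\in[q]$ and integers $\eta,\eta'\ge0$ such that $\ell=W-\eta-\eta'\ge1$. Thus $|\Omega|=qW(W+1)/2$. Define $f_\omega,g_\omega:[q]\to\{0,\dots,W\}$ by
$$f_\omega(j)=\eta+\ell,\quad g_\omega(j)=\eta'+\ell,\qquad f_\omega(h)=\eta,\quad g_\omega(h)=\eta'\quad(h\ne j).$$
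The vector $f_\omega$ determines $\omega$. Moreover,
$$\text{for every } h \text{ there is } h'\ne h \text{ with } f_\omega(h)+g_\omega(h')=W.\tag{2}$$
Indeed, take $h'=j$ if $h\neq j$, and any $h'\ne j$ if $h=j$.

For $(\omega_1,\dots,\omega_b)\in\Omega^b$, the sum $\sum_{i,h}f_{\omega_i}(h)$ lies in $[bqW]$. Let $\mathcal A$ consist of the tuples attaining the most frequent sum. Then $|\mathcal A|\ge|\Omega|^b/(bqW)\ge|\Omega|^{b-1}/b$. By (1), the variables can be split into $t$ groups of size at most $\log|\mathcal A|$. For each group, fix a surjection from $\mathcal A$ onto its truth assignments.

**Construction.** A *pair* consists of two new vertices joined by a non-removable edge of weight $W$. Let $M_0$ be the matching formed by all pairs, and put $K=w(M_0)$. Vertices outside the pairs are called *anchors*. We start with anchors $x_1,\dots,x_q$ and pairs $\{v_{s,i},v'_{s,i}\}$ for $s\in[t]$ and $i\in[b]$.

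We use *constraints*. Each has a set of vertices as its *scope* and a list of *options*. An option $o$ assigns a vector $o_u\in\{0,\dots,W\}^q$ to every vertex $u$ of the scope.

- The constraint of group $s$ has scope $\{v'_{s,i}\mid i\in[b]\}$. For each $(\omega_1,\dots,\omega_b)\in\mathcal A$ it has an option assigning $g_{\omega_i}$ to $v'_{s,i}$.
- The constraint of a clause has as its scope all $v_{s,i}$ such that group $s$ meets the clause. There is one option for each way of choosing a tuple $(\tau_{s,1},\dots,\tau_{s,b})\in\mathcal A$ for each of these groups so that the clause is satisfied. This option assigns $f_{\tau_{s,i}}$ to $v_{s,i}$.

A *switch at an anchor $x$* is a new pair $\{a,\bar a\}$ together with a removable edge $\{x,\bar a\}$ of weight $W$. We call $a$ the *port* of the switch. The cost of the switch is the cost of its removable edge. The switch is *off* if this edge is deleted, and *on* otherwise.

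For each constraint $\Gamma$ we add a pair $\{u_\Gamma,u'_\Gamma\}$. For each option $o$ of $\Gamma$ we add $q+2$ switches.

- For each $h\in[q]$, there is a *test switch* of cost $1$ at $x_h$. Its port is joined to every vertex $u$ of the scope by an edge of weight $o_u(h)$. Edges of weight zero are omitted.
- There is a *selector switch* of cost $1$ at a new anchor. Its port is joined to $u_\Gamma$ and $u'_\Gamma$ by edges of weight $W$.
- There is an *idle switch* of cost $q$ at another new anchor. Its port is joined to the other $q+1$ ports of $o$ by edges of weight $W$.

All edges at ports are non-removable. If $\Gamma$ has $n_\Gamma$ options, the budget is
$$B=\sum_\Gamma\big((q+1)n_\Gamma-1\big).$$

Each constraint has at most $|\Omega|^{br}$ options, which gives the bound on the construction time. For the path decomposition, put all $x_h$ and all $v_{s,i}$ into every bag, and treat the constraints one after another. While treating $\Gamma$, keep $u_\Gamma,u'_\Gamma$ and its scope in the bags. While treating an option, also keep its idle switch with its anchor, and go through the other switches with their anchors one at a time. Each bag has at most $q+bt+b+2+6$ vertices.

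**A positive instance gives a satisfying assignment.** Suppose $c(U)\le B$ and $\nu(G-U)\le K$. Then $M_0$ is a maximum weight matching of $G-U$. Consider two switches that are on and have different anchors, and let $a_1,a_2$ be their ports.

(i) The ports are not adjacent. Otherwise the alternating path from one anchor through $a_1,a_2$ to the other anchor improves $M_0$.

(ii) Let $\{u,u'\}$ be a pair not belonging to a switch. If $\{a_1,u\}$ and $\{a_2,u'\}$ have weights $\theta$ and $\theta'$, then $\theta+\theta'\le W$. Indeed, the alternating path between the anchors through $a_1,u,u',a_2$ has gain $\theta+\theta'-W$. The inequality is trivial if one of the two edges is omitted.

By (i), for each option either the idle switch is off or all other switches are off. So each option costs at least $q$. It costs exactly $q$ only if its idle switch is off and all other switches are on. Call such an option *chosen*. By (ii), applied to $\{u_\Gamma,u'_\Gamma\}$, each constraint has at most one chosen option. The budget forces it to have exactly one.

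Let $(\omega_1,\dots,\omega_b)$ be the tuple chosen by the constraint of group $s$. Let $(\tau_1,\dots,\tau_b)$ be the tuple for group $s$ in the chosen option of some clause. Fix $i$ and $h$, and take $h'$ from (2) for $\omega_i$. Apply (ii) to the pair $\{v_{s,i},v'_{s,i}\}$, the clause's test switch at $x_h$, and the group's test switch at $x_{h'}$. This gives
$$f_{\tau_i}(h)\le W-g_{\omega_i}(h')=f_{\omega_i}(h).$$
Both tuples lie in $\mathcal A$, so the two sides have the same sum over $i$ and $h$. Hence equality holds throughout and the tuples coincide. The tuples chosen by the groups therefore satisfy every clause.

**A satisfying assignment gives a positive instance.** Represent the assignment by one tuple of $\mathcal A$ per group, and choose the corresponding option in every constraint. For chosen options, turn off only the idle switch. For all other options, turn off every switch except the idle one. The total cost is $B$.

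We construct a cover of the remaining graph. Each anchor $x$ has $y(x)=0$ and carries sets $S_{x,1}\supseteq\dots\supseteq S_{x,W}$, each consisting of $x$ and some pairs. The pairs are treated as follows, with all unspecified $y$-values equal to zero.

- If a switch is off, its port gets $y=W$.
- If a switch is on, its pair is put into all $W$ sets of its anchor.
- The pair $\{u_\Gamma,u'_\Gamma\}$ is put into all $W$ sets of the anchor of the chosen selector switch of $\Gamma$.
- If the pair $\{v_{s,i},v'_{s,i}\}$ has state $(j,\eta,\eta')$, its vertices get $y$-values $\eta$ and $\eta'$. The pair is put into $S_{x_j,1},\dots,S_{x_j,\ell}$.

Let $z(S)$ count the occurrences of $S$ among these sets, ignoring singletons. The sets are odd and form a laminar family. Every pair contributes exactly $W$ to the value, so the value is $K$.

The edges of $M_0$ and the surviving removable edges are covered $W$ times. So are all edges at the port of a switch that is off. This includes all edges between ports. The edges from a chosen selector port to $u_\Gamma,u'_\Gamma$ are covered $W$ times as well. Finally, an edge from a chosen test port at $x_h$ to a scope vertex $u$ is covered exactly $o_u(h)$ times, by the definition of $f$ and $g$. Lemma 1 now gives $\nu_B(G)\le K$. □

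**Theorem 1.** *Assume SETH and let $0<\varepsilon<1$. The following statements hold for simple graphs given with a path decomposition of width at most $k$.*

(a) *For every rational $\gamma\ge0$, MINT with $W=\lceil k^\gamma\rceil$ cannot be solved in time $O^*((kW^2)^{(1-\varepsilon)k})$. In particular, with unit weights it cannot be solved in time $O^*(k^{(1-\varepsilon)k})$.*

(b) *For no function $f$ can MINT be solved in time $O^*(f(k)W^{(2-\varepsilon)k})$.*

*Proof.* Fix $r$ and let $\Psi$ be an $r$-CNF formula with $N$ variables. After removing repeated clauses, its length is polynomial in $N$.

(a) Fix $b$ with $1-\varepsilon<(1-\varepsilon/2)(1-1/b)^2$. For large $k$, put $q=\lfloor k/b\rfloor$ and $t=\lfloor(k-q-b-7)/b\rfloor$. The width in Lemma 2 is then at most $k$. The right-hand side of (1) is
$$(1+o(1))(1-1/b)^2\,k\log(kW^2).$$
Take the least admissible $k$ for which (1) holds. Since $k\log(kW^2)\sim(1+2\gamma)k\log k$, the displayed quantity equals $(1+o(1))N$. The instance has size polynomial in $N$. The assumed algorithm would decide $\Psi$ in time $2^{(1-\varepsilon/2)N}N^{O(1)}$.

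(b) Put $q=2$ and fix $b$ with $(2-\varepsilon)b<(2-\varepsilon/2)(b-1)$. Let $t$ be a constant, and put $k=bt+b+9$. The least $W$ satisfying (1) has $\log W=N/(2t(b-1))+O(1)$. Constructing and solving the instance takes time
$$W^{(2-\varepsilon)k+O(br)}N^{O(1)},$$
where the constant in $O(br)$ does not depend on $t$. For $t$ large enough, the exponent of $W$ is at most $(2-\varepsilon/2)t(b-1)$. The total time is then $2^{(1-\varepsilon/4)N}N^{O(1)}$.

In both cases the saving in the exponent is independent of $r$, contradicting SETH. □

### 3.2 Bipartite graphs

**Theorem 2.** *Assume SETH. For every fixed $W\ge1$ and $0<\varepsilon<1$, MINT cannot be solved in time $O^*((W+1-\varepsilon)^k)$ on simple bipartite graphs given with a path decomposition of width at most $k$.*

*Proof.* Choose $g$ so large that $h=\lfloor g\log(W+1)\rfloor$ satisfies $(W+1-\varepsilon)^g\le2^{(1-\delta)h}$ for some $\delta>0$. Consider an $r$-CNF formula with $N$ variables and $m$ clauses. Encode each group of $h$ variables surjectively by $g$ variables with values in $\{0,\dots,W\}$. Let $Z$ be the set of the $g\lceil N/h\rceil$ new variables.

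For $y\in\{0,\dots,W\}^Z$, let $I(y)=\{(v,t)\mid 1\le t\le y(v)\}$, and let $\mathrm{viol}(y)$ be the number of violated clauses. Each clause depends on the membership in $I(y)$ of at most $\rho=rgW$ elements. Expanding its indicator function as a multilinear polynomial gives
$$\mathrm{viol}(y)=\sum_{J\subseteq I(y),\ |J|\le\rho}f_J,$$
with integers $f_J$ that do not depend on $y$ and satisfy $|f_J|\le2^\rho m$. Put $\Lambda=2^\rho m+2$.

The graph has the vertices $Z$ and, for every $J\subseteq Z\times[W]$ with $|J|\le\rho$, exactly $\Lambda-f_J$ *gadgets of type $J$*. A gadget is a path $p,p',p''$ with two edges of weight $W$. The vertex $p$ is joined to each $v$ occurring in $J$ by an edge of weight $\max\{t\mid(v,t)\in J\}$. The edge $\{p',p''\}$ has cost one, and all other edges are non-removable. The graph is bipartite, has polynomial size, and has a path decomposition of width $|Z|+2$.

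Let $R$ be the number of gadgets, and put $\kappa(s)=\sum_{j=0}^\rho\binom sj$. The number of gadgets whose type is contained in $I(y)$ is
$$\Lambda\kappa(y(Z))-\mathrm{viol}(y).\tag{3}$$
For $0\le s\le W|Z|$, consider the instance with $B=R-\Lambda\kappa(s)$ and $K=WR+s$, discarding it if $B<0$. We claim that this instance is positive if and only if some $y$ has $y(Z)=s$ and $\mathrm{viol}(y)=0$.

Given such a $y$, delete $\{p',p''\}$ in every gadget whose type is not contained in $I(y)$. By (3), the cost is $B$. Extend $y$ by putting $W$ on $p$ in these gadgets and $W$ on $p'$ in the others. This is a cover of value $K$.

Conversely, let $c(U)\le B$. Let $y\in\{0,\dots,W\}^V$, with $z=0$, be a cover of $G-U$ of value at most $K$. Each gadget carries $y$-value at least $W$. Hence $y(Z)\le s$, and at most $s-y(Z)$ gadgets carry more than $W$. A gadget that keeps $\{p',p''\}$ and carries exactly $W$ has $y(p)=0$, so its type is contained in $I(y|_Z)$. At least $\Lambda\kappa(s)$ gadgets keep this edge. By (3),
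$$\Lambda\kappa(s)\le\Lambda\kappa(y(Z))-\mathrm{viol}(y|_Z)+s-y(Z).$$
Since $\Lambda\ge2$ and $\kappa(s)-\kappa(y(Z))\ge s-y(Z)$, we obtain $y(Z)=s$ and $\mathrm{viol}(y|_Z)=0$. This proves the claim.

Trying all $s$ with the assumed algorithm would decide the formula in time $2^{(1-\delta)N}N^{O(1)}$, where $\delta$ is independent of $r$. □

## 4 Matching Interdiction on Graphs with Bounded Treewidth

Fix a nice tree decomposition of width at most $k$. For a node $i$ and sets $U\subseteq E_i$ and $Y\subseteq X_i$, let $a_i^U(Y)$ be the maximum weight of a matching in $E_i\setminus U$ whose saturated vertices in $X_i$ are exactly those of $Y$. If there is no such matching, put $a_i^U(Y)=-\infty$. Instead of recording these functions, we record upper bounds on them of a special form.

For $\emptyset\ne T\subseteq X_i$, let $\chi_T(Y)=|T\cap Y|\bmod 2$. A *potential* on $X_i$ is a function
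$$\varphi=\sum_T\varphi_T\,\chi_T$$
with integer coefficients $\varphi_T$ whose support is laminar. The functions $(-1)^{|T\cap Y|}$, for $T\subseteq X_i$, form a basis of the functions of $Y$. Hence the coefficients are determined by $\varphi$ and can be computed from it with $2^{O(k)}$ operations.

Let $D$ be a finite set of integers containing $0$, and let $A$ be a positive integer. We write $P_i$ for the set of potentials on $X_i$ with all coefficients in $D$. A maximal laminar family of nonempty subsets of a set of size $m\ge1$ has $2m-1$ members and corresponds to a rooted binary tree with $m$ labelled leaves. There are $1\cdot3\cdots(2m-3)\le(2m)^m$ such trees. Therefore
$$|P_i|\le2^{O(k)}k^k|D|^{2k+1},\tag{4}$$
and $P_i$ can be listed by going through these trees.

A *label* of $i$ is a pair $(\varphi,\alpha)\in P_i\times\{0,\dots,A\}$. We call $\alpha$ its *offset*. We will give rules for deriving labels, each with a cost. A rule may only be applied if its result is a label. The rules will have the following soundness property.

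> **(S)** If $(\varphi,\alpha)$ is derived at $i$ with cost $\beta$, then there is $U\subseteq E_i$ with $c(U)\le\beta$ and $2a_i^U(Y)\le\alpha+\varphi(Y)$ for all $Y\subseteq X_i$.

To show that enough labels are derived, fix a set $U^*\subseteq E$ and a cover $(y,z)$ of $G-U^*$. Define
$$\Phi_i(Y)=2y(F_i\cup Y)+2\sum_Sz(S)\left\lfloor\frac{|S\cap(F_i\cup Y)|}2\right\rfloor,\qquad \alpha_i=\Phi_i(\emptyset),\qquad\varphi_i=\Phi_i-\alpha_i .$$
The function $\Phi_i$ is nondecreasing in $Y$. The number $\alpha_i$ is at most twice the value of the cover, with equality at the root.

**Lemma 3.** *The function $\varphi_i$ is a potential, with coefficients*
$$(\varphi_i)_T=\pi_T-\sum_{S:\ S\cap X_i=T}(-1)^{|S\cap F_i|}z(S),\tag{5}$$
*where $\pi_{\{v\}}=2y(v)+d(v)$ and $\pi_T=0$ for $|T|\ge2$.*

*Proof.* For nonnegative integers $f$ and $x$,
$$2\lfloor(f+x)/2\rfloor-2\lfloor f/2\rfloor=x-(-1)^f(x\bmod2).$$
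Apply this to each $S$ with $f=|S\cap F_i|$ and $x=|S\cap Y|=\sum_{v\in S\cap X_i}\chi_{\{v\}}(Y)$. This gives (5). The traces on $X_i$ of a laminar family, together with the singletons, form a laminar family. □

Assume that $(\varphi_i,\alpha_i)$ is a label for every node $i$. Under this assumption the rules will also have the following completeness property.

> **(C)** The label $(\varphi_i,\alpha_i)$ is derived at $i$ with cost at most $c(U^*\cap E_i)$.

At every node we allow *shifts*, which leave the cost unchanged. From $(\varphi,\alpha)$, a shift derives one of
$$(\varphi+\chi_T,\ \alpha),\qquad(\varphi-\chi_T,\ \alpha+1),\qquad(\varphi,\ \alpha+1).$$
Shifts preserve (S) because $0\le\chi_T\le1$. The remaining rules depend on the type of the node. We verify (S) and (C) for them by induction from the leaves.

### 4.1 Leaf nodes and introduce nodes

At a leaf we derive $(0,0)$ with cost zero. Both properties are immediate.

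Let $i$ introduce $v$. We derive $(\varphi,\alpha)$ at $i$ with cost $\beta$ if $(\psi,\alpha)$ is derived at the child $j$ with cost $\beta$, where $\psi$ is the restriction of $\varphi$ to the subsets of $X_j$.

No edge of $E_i$ meets $v$. So $a_i^U(Y)$ equals $-\infty$ if $v\in Y$ and equals $a_j^U(Y)$ otherwise. This proves (S). Since $F_i=F_j$, the function $\Phi_i$ restricts to $\Phi_j$, which proves (C).

### 4.2 Edge nodes

Let $e=\{u,v\}$ be assigned to $i$, and let $(\varphi,\alpha)$ be derived at the child with cost $\beta$. We derive the same label at $i$ with cost $\beta+c(e)$. We also derive it with cost $\beta$ if
$$\varphi(Y\cup\{u,v\})-\varphi(Y)\ge2w(e)\qquad\text{for all }Y\subseteq X_i\setminus\{u,v\}.\tag{6}$$

For (S), add $e$ to $U$ in the first case. In the second case, remove $e$ from any matching containing it, and apply the bound at the child and (6).

For (C), note that $\Phi_i=\Phi_j$. If $e\in U^*$, use the first case. Otherwise, adding $u$ and $v$ to $Y$ raises $\Phi_i$ by at least $2y(u)+2y(v)+2\sum_{S\ni u,v}z(S)\ge2w(e)$. Thus (6) holds.

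### 4.3 Forget nodes

Let $i$ forget $v$. From a label $(\psi,\alpha')$ at the child $j$, we derive with the same cost the pair $(\varphi,\alpha)$ determined by
$$\alpha+\varphi(Y)=\alpha'+\max\{\psi(Y),\psi(Y\cup\{v\})\},$$
provided that it is a label.

Property (S) follows from $a_i^U(Y)=\max\{a_j^U(Y),a_j^U(Y\cup\{v\})\}$. Property (C) follows from $\Phi_i(Y)=\Phi_j(Y\cup\{v\})\ge\Phi_j(Y)$.

### 4.4 Join nodes

For potentials $\psi_1,\psi_2,\varphi$ on $X_i$, put
$$\lambda(\psi_1,\psi_2,\varphi)=\max\{\psi_1(Y_1)+\psi_2(Y_2)-\varphi(Y_1\cup Y_2)\mid Y_1,Y_2\subseteq X_i,\ Y_1\cap Y_2=\emptyset\}.$$
This number is nonnegative. From labels $(\psi_1,\alpha')$ and $(\psi_2,\alpha'')$ at the two children, with costs $\beta'$ and $\beta''$, and for any $\varphi\in P_i$, we derive
$$\big(\varphi,\ \alpha'+\alpha''+\lambda(\psi_1,\psi_2,\varphi)\big)$$
with cost $\beta'+\beta''$.

A matching in $E_i$ splits into matchings in $E_{j_1}$ and $E_{j_2}$ that saturate disjoint subsets of the bag. This proves (S). For disjoint $Y_1,Y_2$, superadditivity of the floor function gives $\Phi_{j_1}(Y_1)+\Phi_{j_2}(Y_2)\le\Phi_i(Y_1\cup Y_2)$. So the rule derives $\varphi_i$ with offset at most $\alpha_i$, and shifts then give (C).

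Examining all triples of potentials would triple the exponent in (4). Call a triple $(\psi_1,\psi_2,\varphi)$ *aligned* if its three coefficients are equal on every singleton and have equal absolute values on every other set. A laminar family on the bag has at most $k$ members of size at least two. Hence each $\varphi$ is the last entry of at most $4^k$ aligned triples.

**Lemma 4.** *If $D=\{-4W,\dots,4W\}$, then (C) remains true when the join rule is restricted to aligned triples.*

*Proof.* Let $\mathcal L$ be the laminar family consisting of the singletons of $X_i$ and the nonempty sets $S\cap X_i$ with $z(S)>0$. It contains the supports of $\varphi_{j_1}$, $\varphi_{j_2}$ and $\varphi_i$. For $T\in\mathcal L$, define
$$\Delta_T(s_1,s_2,s_3)=\begin{cases}\max\{0,\ s_1-s_3,\ s_2-s_3\}&\text{if }|T|=1,\\ \max\{0,\ s_1-s_3,\ s_2-s_3,\ s_1+s_2\}&\text{if }|T|\ge2.\end{cases}$$
For disjoint $Y_1,Y_2$ we have $\chi_T(Y_1\cup Y_2)\equiv\chi_T(Y_1)+\chi_T(Y_2)\pmod 2$. If $T$ is a singleton, the two summands are not both one. Thus any three potentials supported on $\mathcal L$ satisfy
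$$\lambda(\psi_1,\psi_2,\varphi)\le\sum_{T\in\mathcal L}\Delta_T\big((\psi_1)_T,(\psi_2)_T,\varphi_T\big).\tag{7}$$

Now let $s_1,s_2,s_3$ be the coefficients of $T$ in $\varphi_{j_1},\varphi_{j_2},\varphi_i$. For $\sigma,\tau\in\{0,1\}$, let $n_{\sigma\tau}$ be the sum of $z(S)$ over the sets with $S\cap X_i=T$, $|S\cap F_{j_1}|\equiv\sigma$ and $|S\cap F_{j_2}|\equiv\tau$ modulo two. By (5),
$$s_1-s_3=2n_{11}-2n_{01},\qquad s_2-s_3=2n_{11}-2n_{10},\qquad s_1+s_2=2\pi_T+2n_{11}-2n_{00}.$$
Hence $\Delta_T(s_1,s_2,s_3)\le2n_{11}$. On the other hand, $\alpha_i-\alpha_{j_1}-\alpha_{j_2}$ is twice the sum of $z(S)$ over all sets that meet both $F_{j_1}$ and $F_{j_2}$ in an odd number of vertices. Therefore
$$\sum_{T\in\mathcal L}\Delta_T(s_1,s_2,s_3)\le\alpha_i-\alpha_{j_1}-\alpha_{j_2}.\tag{8}$$

For each $T$ we choose aligned coefficients $s'_1,s'_2,s'_3\in D$ such that
$$(s_1-s_1')^++(s_2-s_2')^++\Delta_T(s_1',s_2',s_3')+(s_3'-s_3)^+\le\Delta_T(s_1,s_2,s_3).\tag{9}$$
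By symmetry, assume $s_1\ge s_2$.

- If $|T|=1$, take $(s_1,s_1,s_1)$. The left side of (9) is $(s_1-s_3)^+$.
- If $|T|\ge2$ and $s_1+s_2\ge0$, then $s_1\ge|s_2|$. Take $(|s_2|,s_2,-s_2)$. The left side is
$$(s_1-|s_2|)+(|s_2|+s_2)+(-s_2-s_3)^+=\max\{s_1+s_2,\ s_1-s_3\}.$$
- If $|T|\ge2$ and $s_1+s_2<0$, then $s_2\le-|s_1|$. Take $(s_1,-|s_1|,s_1)$. The first three terms vanish, and the left side is $(s_1-s_3)^+$.

In each case (9) holds.

Shift the labels of the children to the coefficients $s_1'$ and $s_2'$. Join them into the potential with coefficients $s'_3$, and shift that potential to $\varphi_i$. By (7), (8) and (9), the resulting offset is at most $\alpha_i$, and it can be raised to $\alpha_i$. Throughout, the supports stay in $\mathcal L$, the coefficients stay in the interval $D$, and the offsets stay at most $\alpha_i$. So every step produces a label. □

### 4.5 Putting everything together

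We process the nodes from the leaves upward and store, for each label, the least cost with which it is derived. At a node we first apply the rule of its type. We then close the table under shifts, by a graph search that starts from the labels in order of increasing cost. Each label has $2^{O(k)}$ shifts.

At the root we select the least $\alpha$ such that $(0,\alpha)$ is derived with cost at most $B$. Backtracking gives a set $U$ with $c(U)\le B$ and $2\nu(G-U)\le\alpha$, by (S).

**Theorem 3.** *Given a tree decomposition of width at most $k$, an optimal interdiction set can be found in time $O^*(2^{O(k)}(kW^2)^k)$.*

*Proof.* Take $D=\{-4W,\dots,4W\}$ and $A=nW$, and use only aligned joins. Let $U^*$ be optimal, and take the cover of $G-U^*$ from Lemma 1. By (5), all coefficients of $\varphi_i$ have absolute value at most $4W$. Also $\alpha_i\le2\nu_B(G)\le A$. Thus (C) applies, and the selected offset is at most $2\nu_B(G)$. The returned set is therefore optimal.

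At introduce and edge nodes we go through the labels of the node, and at forget nodes through those of the child. At join nodes we go through all $\varphi$, the at most $4^k$ aligned triples ending in $\varphi$, and the $(A+1)^2$ pairs of offsets. Each application of a rule, including table lookups, takes time $O^*(2^{O(k)})$. The bound follows from (4). □

Theorems 1 and 3 give the following consequence under SETH. For constants $\sigma,\tau\ge0$, an algorithm with running time $O^*(2^{O(k)}k^{\sigma k}W^{\tau k})$ exists if and only if $\sigma\ge1$ and $\tau\ge2$.

For bipartite graphs the odd sets disappear, and a much simpler table attains the bound of Theorem 2.

**Theorem 4.** *Given a bipartite graph with a tree decomposition of width at most $k$, an optimal interdiction set can be found in time $O^*((W+1)^k)$.*

*Proof.* By Lemma 1, $\nu_B(G)$ is the minimum of $y(V)$ over all $y\in\{0,\dots,W\}^V$ for which the uncovered edges have total cost at most $B$. At node $i$, index the table by $y|_{X_i}$ and $y(F_i)\in\{0,\dots,nW\}$. Store the least cost of the uncovered edges of $E_i$.

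An introduce node extends $y$ in all ways. An edge node adds $c(e)$ if $e$ is uncovered. A node forgetting $v$ adds $y(v)$ to the second index and takes minima. A join node combines entries with the same $y|_{X_i}$, adding their second indices and their costs, and takes minima. □

## 5 Approximation Schemes

We now allow arbitrary weights, given in binary. For $0<\varepsilon\le1/2$, a *$(1+\varepsilon)$-approximation* is a set $U$ with $c(U)\le B$ and $\nu(G-U)\le(1+\varepsilon)\nu_B(G)$.

For an integer $p\ge2$, let $D_p$ be the set of all numbers $m_12^{t_1}+m_22^{t_2}$ with integers $|m_1|,|m_2|\le4p^4$ and $0\le t_1,t_2\le\log(3W)$. The following lemma is proved in the appendix.

**Lemma 5.** *Every graph $G$ with weights at most $W$ has a cover of value at most $(1+1/p)^2\nu(G)$ for which all coefficients (5) lie in $D_p$, for every choice of the sets $X_i$ and $F_i$.*

**Theorem 5.** *On graphs of treewidth at most $k$, a $(1+\varepsilon)$-approximation can be found in time $(k/\varepsilon)^{O(k)}L^{O(1)}$.*

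*Proof.* Compute a decomposition of width $O(k)$ by [11], and put $p=\lceil7/\varepsilon\rceil$. If $c(E)\le B$, return $E$. Otherwise let $U^*$ be optimal, and guess the largest weight $\mu$ in $G-U^*$ by trying all edge weights. Then $\mu\le\nu_B(G)$.

Delete all heavier edges and subtract their cost from the budget, discarding the guess if the budget is exceeded. Replace each remaining weight by $w'(e)=\lceil pn\,w(e)/\mu\rceil\le pn$. Every remaining matching $M$ satisfies
$$w(M)\le\frac{\mu}{pn}w'(M)\le w(M)+\frac\mu p .$$
So the scaling loses a factor of at most $1+1/p$.

Run the algorithm of Section 4 on the scaled instance with $W=pn$, $D=D_p$, $A=3nW$ and unrestricted joins. Apply Lemma 5 to the graph left by an optimal interdiction set of that instance. By (S) and (C), the algorithm loses a further factor of at most $(1+1/p)^2$. Returning the best set over all guesses gives the ratio $(1+1/p)^3\le1+\varepsilon$.

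Since $|D_p|=(p\log n)^{O(1)}$, the running time is $(kp\log n)^{O(k)}L^{O(1)}$ by (4). The inequality $(\ln n)^s\le s^sn$ turns this into the stated bound. □

The exponent $O(k)$ cannot be replaced by $o(k)$ under SETH. For fixed $r$, the unit weight instances in Theorem 1(a) have $n=k^{O(1)}$. An approximation with $\varepsilon=1/(n+1)$ solves them exactly, and would do so in time $k^{o(k)}$.

To pass to larger graph classes, we use *splittings*. A splitting $H$ of $G$ replaces each vertex $v$ by $\theta_H(v)\ge1$ copies and attaches each end of an edge to one copy. Thus $G$ and $H$ have the same edges, weights and costs.

**Lemma 6.** *Let $\mathcal H$ be a list of splittings of $G$ such that, for every vertex $v$, the average of $\theta_H(v)$ over $\mathcal H$ is at most $1+1/p$. Then $\nu(G-U)\le\nu(H-U)$ for all $U\subseteq E$ and $H\in\mathcal H$. Moreover, some $H\in\mathcal H$ satisfies $\nu_B(H)\le(1+3/p)\nu_B(G)$.*

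*Proof.* Every matching of $G$ is a matching of $H$, which gives the first claim.

Let $U^*$ be optimal for $G$, and let $(y,z)$ be an optimal cover of $G-U^*$. A matching of $H-U^*$, viewed in $G$, has degree at most $\theta_H(v)$ at $v$. Inside a set $S$ it therefore has at most
$$\lfloor\theta_H(S)/2\rfloor\le\lfloor|S|/2\rfloor+\sum_{v\in S}(\theta_H(v)-1)$$
edges. Summing the cover inequalities over this matching gives
$$\nu(H-U^*)\le\nu_B(G)+\sum_v(\theta_H(v)-1)(y(v)+d(v)).$$
Since $|S|\le3\lfloor|S|/2\rfloor$ for $|S|\ge3$, we have $y(V)+d(V)\le3\nu_B(G)$. Averaging over $\mathcal H$ completes the proof. □

We use the following theorem of Dvořák [6], which is the case of 1-neighborhood overlays in his terminology. Let $\mathcal G$ be a proper minor-closed class. For each $p$ there is a constant $t$ such that, given $G\in\mathcal G$, one can compute a list of graphs $H$ of treewidth at most $t$, with homomorphisms $H\to G$, having two properties:

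- Every vertex and every edge of $G$ has a preimage in each $H$.
- The average number of preimages of each vertex is at most $1+1/p$.

The running time is polynomial, with a degree that depends on $\mathcal G$ but not on $p$.

**Theorem 6.** *On planar graphs, a $(1+\varepsilon)$-approximation can be found in time $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}L^{O(1)}$. On every fixed proper minor-closed class, one can be found in time $f(\varepsilon)L^{O(1)}$ for some function $f$.*

*Proof.* Let $p=\lceil9/\varepsilon\rceil$. Suppose we have a list of splittings as in Lemma 6. Apply Theorem 5 with accuracy $\varepsilon/3$ to each of them, and return the set that is best for $G$. Its ratio is at most $(1+\varepsilon/3)^2\le1+\varepsilon$. It remains to find splittings of small treewidth.

For planar $G$ we follow Baker's layering, as in [13]. Compute breadth-first search layers in each component. For each residue modulo $p$, split every vertex whose layer has that residue into two copies. One copy takes the edges to the next layer, and the other takes the remaining edges. Each vertex is split in exactly one of these $p$ graphs. Each of their components is isomorphic to a subgraph of $p+1$ consecutive layers, and hence has treewidth $O(p)$ [4, Section 7.7]. Theorem 5 then takes time $p^{O(p)}L^{O(1)}$.

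For a proper minor-closed class, take Dvořák's list and keep in each $H$ exactly one preimage of every edge. This gives the required splittings, with treewidth bounded in terms of $\varepsilon$. □

## 6 Conclusions

The min-max structure of matching interdiction does not force a double-exponential dependence on treewidth. Under SETH, the optimal dependence is $(kW^2)^k$ on general graphs, up to a factor $1\pm o(1)$ in the exponent, and $(W+1)^k$ on bipartite graphs. The gap between the two is due to the odd sets of Edmonds' dual, and it is present already for unit weights. Rounding the same dual gives approximation schemes whose degree depends neither on the treewidth nor on the accuracy.

Some questions remain open. Our lower bounds use either non-unit costs or parallel edges, so they do not cover simple graphs with unit costs. We have not optimized the factor $2^{O(k)}$ in Theorem 3. We also do not know whether the dependence on $\varepsilon$ for planar graphs can be reduced to $2^{O(1/\varepsilon)}$.

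## Appendix

*Proof of Lemma 5.* Start with the cover from Lemma 1. For each set $S$ with $|S|>p$, add $z(S)/2$ to $y(v)$ for all $v\in S$, and then set $z(S)=0$. The result is a cover. The contribution of $S$ to the value grows by the factor $|S|/(|S|-1)\le1+1/p$. Now every $2y(v)$ is an integer at most $3W$, and every set in the support of $z$ has at most $p$ elements.

Next we round $y$. For a vertex $v$, let $t\ge0$ be the largest integer with $2^t\le\max\{1,2y(v)/p\}$. Round $2y(v)$ up to a multiple of $2^t$. This multiplies $y(v)$ by at most $1+1/p$. The new value of $2y(v)$ is $m2^t$ with $0\le m\le2p$.

Finally we round $z$. The maximal sets of its support are pairwise disjoint. Let $R$ be one of them. By laminarity, $R$ contains at most $p$ sets of the support. Let $\zeta\le W$ be the largest $z$-value among these sets, so that together they contribute at least $\zeta$ to the value. Let $t_R\ge0$ be the largest integer with $2^{t_R}\le\max\{1,\zeta/p^3\}$. Round $z(S)$ up to a multiple of $2^{t_R}$ for every $S\subseteq R$ in the support.

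If $t_R=0$, nothing changes. Otherwise the value increases by at most $p\cdot2^{t_R}\cdot p/2\le\zeta/p$. Each rounded value is $m2^{t_R}$ with $0\le m\le2p^3$. The roundings of $y$ and $z$ together multiply the value by at most $1+1/p$, so the final value is at most $(1+1/p)^2\nu(G)$.

Consider the coefficient (5) of a nonempty set $T$. All sets $S$ contributing to it contain $T$, so they lie in a single maximal set $R$. There are at most $p$ of them, and each $z(S)$ occurs with an integer multiplier of absolute value at most two. Their total contribution is therefore $m2^{t_R}$ with $|m|\le4p^4$. The only other term is $2y(v)$, when $T=\{v\}$. Hence the coefficient lies in $D_p$. □
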